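\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}

\title{Linear Hashing Is Optimal, by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jaber, Kumar, and Zuckerman (STOC '25) that a random matrix over $\F_2$ hashes any $n$ balls into $n$ bins with expected maximum load $O(\log n/\log\log n)$. The proof is one induction, which shows that the expected logarithm of their potential function is subadditive in the set of balls. The same inequality gives their results for any number of balls, their $O(1/r^2)$ tail bound, and their two-sided bound, all with better constants.
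\end{abstract}

\section{Introduction}

In 2025, Jaber, Kumar, and Zuckerman \cite{JKZ} proved that linear hashing over $\F_2$ has optimal expected maximum load, settling a problem of Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{ADMPT}. We derive their theorem from Jensen's inequality.

\begin{theorem}\label{thm:main}
Let $n=2^\ell\ge 4$, and let $h:\F_2^u\to\F_2^\ell$ be a uniformly random linear map. Every set $S\subseteq\F_2^u$ of $n$ balls satisfies
\[
\E_h\Big[\max_{y\in\F_2^\ell}|h^{-1}(y)\cap S|\Big]\le \frac{2.5\log n}{\log\log n}.
\]
\end{theorem}

The constant in \cite{JKZ} is $16$. The complete proof consists of Lemmas~\ref{lem:detect} and~\ref{lem:key} and a choice of parameter in Section~\ref{sec:warmup}. Before stating the general results, we review the problem and the known proofs.

\subsection{Motivation}

In a hash table with chaining, the slowest lookup takes time proportional to the size of the fullest bin, called the max-load. A fully random function from $n$ balls to $n$ bins has expected max-load $\Theta(\log n/\log\log n)$, but it is too large to store. Carter and Wegman \cite{CW} proposed multiplying the key by a random binary matrix instead. Such a map is cheap to store and to evaluate. The difficulty in analyzing it is that the hash values of linearly dependent balls are dependent.

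\subsubsection*{The Expected Max-Load of Linear Maps}

Universality alone bounds the expected max-load by $O(\sqrt n)$. For linear maps this was lowered to $O(n^{1/4})$ \cite{MCW}, then to $2^{O(\sqrt{\log n})}$ \cite{MV}, $O(\log n\log\log n)$ \cite{ADMPT}, and $O(\log n)$ \cite{Babka}. We know of two routes to the optimal bound.

The first is that of \cite{JKZ}. It builds the kernel of a surjective map one vector at a time and follows an exponential potential. A tail inequality for the resulting process is proved by a strengthened induction and the summation of a series. The tail bound is then transferred to arbitrary linear maps and integrated. Bshouty \cite{Bshouty} tuned the base of the potential within this framework and obtained the sharp leading constant $1+o(1)$.

The second route is the polynomial method, with which Kumar and Mon \cite{KM} obtained the optimal order over every fixed finite field. (For that paper we rely on the accounts in \cite{Lund,YZ}.)

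\subsection{Our Results}

For $m$ balls and $n$ bins, the benchmark used in \cite{JKZ} is
\[
\opt(m,n)=\begin{cases}\dfrac{\log n}{\log\big(\frac{n\log n}{m}\big)} & m\le\frac12 n\log n,\\[3ex] \dfrac mn & m>\frac12 n\log n.\end{cases}
\]
See \cite{RS} for the corresponding analysis of fully random functions. In the next three theorems, $u,\ell\ge1$ are arbitrary, $n=2^\ell$, the set $S\subseteq\F_2^u$ has size $m\ge1$, and $h:\F_2^u\to\F_2^\ell$ is a uniformly random linear map. We write $M(S,h)$ for the max-load.

\begin{theorem}\label{thm:general}
$\E_h[M(S,h)]\le 3.5\cdot\opt(m,n)$.
\end{theorem}

\begin{theorem}\label{thm:tail}
For every real $r\ge5$,
\[
\Pr_h\big[M(S,h)\ge r\cdot\opt(m,n)\big]\le\frac{12}{(r-1)^2}.
\]
\end{theorem}

These imply Theorems 2 and 3 of \cite{JKZ}, whose bounds are $16\cdot\opt(m,n)$ and $49/(r-2)^2$ for $r\ge6$. When there are enough balls, the argument also rules out light bins.

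\begin{theorem}\label{thm:twosided}
Let $0<\tau,\eps<1$. If $m\ge 8n\ln n/(\tau^2\eps)$, then
\[
\Pr_h\Big[\forall y\in\F_2^\ell,\ (1-\tau)\frac mn\le|h^{-1}(y)\cap S|\le(1+\tau)\frac mn\Big]\ge1-\eps.
\]
\end{theorem}

Taking $\tau=1/2$ gives Theorem 4 of \cite{JKZ}, with $C_1=\eps/32$ and $C_2=3/2$ in place of $C_1=\Omega(\eps^{74})$ and $C_2=O(\eps^{-1/2})$.

\subsubsection*{Comparison with Bshouty and Lund}

Bshouty's second-order bound on the expectation follows from ours by another choice of parameter (Remark~\ref{rem:sharp}). His tail bound for sparse tables is stronger than Theorem~\ref{thm:tail}, and we do not recover it. Up to the constant, Theorem~\ref{thm:twosided} is the binary case of a result of Lund \cite{Lund}, who builds on Dhar and Dvir \cite{DD} and on a Furstenberg set estimate from \cite{KM}. The results of \cite{KM,Lund} also cover larger fields, which we do not treat. Our contribution is the proof.

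\subsection{Proof Overview}

We keep the potential of \cite{JKZ}, namely $\Phi=\E_y[b^{|h^{-1}(y)\cap S|}]$. Its expectation over $h$ can be enormous, because rare maps such as $h=0$ dominate. However, the max-load is controlled by $\ln\Phi$, so it is enough to bound $\E_h[\ln\Phi]$.

Split the balls into two groups according to one coordinate. Adding a random vector to the corresponding column of the matrix leaves the first group in place and translates the second. Averaged over this translation, the potential of the whole set is the product of the potentials of the two groups. These two factors are correlated, but once we take logarithms the correlation no longer matters. Thus $\E_h[\ln\Phi]$ is subadditive, and it remains only to evaluate it for a single ball. Kernels and surjectivity play no role.

For the tail bound, we subtract from $\ln\Phi$ the value it takes when all loads equal $m/n$. The difference is nonnegative, and its mean is quadratic in $\ln b$ when $b$ is near $1$. Markov's inequality with $\ln b$ proportional to $1/r$ then gives $O(1/r^2)$.

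Several ingredients come from earlier work. The potential, the first half of Lemma~\ref{lem:detect}, and the use of $b<1$ for light bins are from \cite{JKZ}, and identity~\eqref{eq:product} is a two-set version of their squaring step. Similar potentials appeared earlier in list decoding \cite{GHSZ,LW}. Translating a group of keys by one fresh random value is familiar from the analysis of tabulation hashing \cite{PT}. Letting the base depend on $r$ is an idea of \cite{Bshouty}, and bounding a maximum by the logarithm of a sum of exponentials is standard \cite[Section 2.5]{BLM}. To our knowledge, the subadditivity argument and the derivation of the tail bound from it are new.

\section{Preliminaries}

\subsection{Notation}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. Let $\cH$ be the set of all linear maps $\F_2^u\to\F_2^\ell$. Expectations over $h$ are uniform over $\cH$, and expectations over $y$ or $z$ are uniform over $\F_2^\ell$. The load of bin $y$ is
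\[
L_{S,h}(y)\coloneqq|h^{-1}(y)\cap S|,
\]
so $M(S,h)=\max_y L_{S,h}(y)$. For every $h$, the average load $\E_y[L_{S,h}(y)]$ equals $\mu\coloneqq|S|/n$.

\subsection{Inequalities}

We use Jensen's inequality in the form $\E[\ln X]\le\ln\E[X]$ for $X>0$, and the bound $\ln(1+x)\le x$. The tail bounds also use Markov's inequality and the following estimates, which are immediate from $e^x-1-x=\sum_{k\ge2}x^k/k!$.

\begin{fact}\label{fact:exp}
(a) If $x\ge0$ and $0\le\theta\le1$, then $e^{\theta x}-1-\theta x\le\theta^2(e^x-1)$.
(b) If $|x|\le1$, then $e^x-1-x\le x^2$.
\end{fact}

\section{A Subadditive Potential}

For a real number $b>0$, define
\[
\Phi_b(S,h)\coloneqq\E_y\big[b^{L_{S,h}(y)}\big].
\]
We first bound the potential from below in terms of the loads.

\begin{lemma}\label{lem:detect}
For every $b>0$, every map $h$, and every bin $y$,
\[
\ln\Phi_b(S,h)\ge L_{S,h}(y)\ln b-\ln n
\qquad\text{and}\qquad
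\ln\Phi_b(S,h)\ge\mu\ln b.
\]
\end{lemma}

\begin{proof}
The potential is an average of $n$ positive terms. Keeping only the term of $y$ gives the first bound, and Jensen's inequality gives the second.
\end{proof}

The next lemma is the only place where we use the distribution of $h$.

\begin{lemma}\label{lem:key}
For every $b>0$ and every nonempty $S\subseteq\F_2^u$,
\[
\E_h[\ln\Phi_b(S,h)]\le(b-1)\frac{|S|}{n}.
\]
\end{lemma}

\begin{proof}
We induct on $|S|$. If $|S|=1$, then $\Phi_b(S,h)=1+(b-1)/n$ for every $h$, and the bound follows from $\ln(1+x)\le x$.

If $|S|\ge2$, choose a coordinate $j$ on which two elements of $S$ differ. The sets $S_0=\{x\in S:x_j=0\}$ and $S_1=\{x\in S:x_j=1\}$ are nonempty and partition $S$. For $z\in\F_2^\ell$, let
\[
h_z(x)\coloneqq h(x)+x_jz.
\]
Under $h_z$, bin $y$ has load $L_{S_0,h}(y)+L_{S_1,h}(y-z)$. When $y$ and $z$ are independent and uniform, so are $y$ and $y-z$. Hence, for every fixed $h$,
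\begin{equation}\label{eq:product}
\E_z[\Phi_b(S,h_z)]=\E_{y,z}\big[b^{L_{S_0,h}(y)}\,b^{L_{S_1,h}(y-z)}\big]=\Phi_b(S_0,h)\,\Phi_b(S_1,h).
\end{equation}
For every fixed $z$, the map $h\mapsto h_z$ permutes $\cH$. Using this, then Jensen's inequality, then \eqref{eq:product}, we get
\begin{align*}
\E_h[\ln\Phi_b(S,h)]
&=\E_h\E_z[\ln\Phi_b(S,h_z)]\\
&\le\E_h\big[\ln\E_z[\Phi_b(S,h_z)]\big]\\
&=\E_h[\ln\Phi_b(S_0,h)]+\E_h[\ln\Phi_b(S_1,h)].
\end{align*}
By induction, the last line is at most $(b-1)(|S_0|+|S_1|)/n$.
\end{proof}

\section{Warmup: $n$ Balls Into $n$ Bins}\label{sec:warmup}

Apply the first bound of Lemma~\ref{lem:detect} to the fullest bin, take expectations, and use Lemma~\ref{lem:key}. For every $b>1$, this gives
\begin{equation}\label{eq:master}
\E_h[M(S,h)]\le\frac{\ln n+(b-1)\mu}{\ln b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\mu=1$. With $b=\ell\ge2$, inequality~\eqref{eq:master} yields
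\[
\E_h[M(S,h)]\le\frac{\ell\ln2+\ell}{\ln\ell}=(1+\log e)\frac{\ell}{\log\ell}\le\frac{2.5\log n}{\log\log n}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
For $\mu=1$ and $n\to\infty$, the choice $b=\ln n/\ln\ln n$ in \eqref{eq:master} gives
\[
\E_h[M(S,h)]\le\frac{\ln n+\ln n/\ln\ln n}{\ln\ln n-\ln\ln\ln n}=\frac{\ln n}{\ln\ln n}\Big(1+(1+o(1))\frac{\ln\ln\ln n}{\ln\ln n}\Big),
\]
which is the expectation bound of \cite{Bshouty}.
\end{remark}

\section{Optimal Max-Load for Any Number of Balls}

Throughout this section, let $K\coloneqq\opt(m,n)$ and $B\coloneqq\max\{2,\ell/\mu\}$. The following claim lets us treat both cases in the definition of $\opt$ together.

\begin{claim}\label{clm:param}
We have $\ln n\le2K\ln B$, \ $(B-1)\mu\le K\log B$, \ and $\mu\le K$.
\end{claim}

\begin{proof}
If $\mu\le\ell/2$, then $B=\ell/\mu$ and $K\log B=\ell=B\mu$. If $\mu>\ell/2$, then $B=2$ and $K\log B=\mu>\ell/2$. In both cases $\ell\le2K\log B$ and $(B-1)\mu\le K\log B$, which are the first two inequalities. The third follows from the second, since $\log B\le B-1$ for $B\ge2$.
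\end{proof}

\subsection{The Expectation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:master} with $b=B$ and Claim~\ref{clm:param},
\[
\E_h[M(S,h)]\le\frac{2K\ln B+K\log B}{\ln B}=(2+\log e)K\le3.5K.\qedhere
\]
\end{proof}

\subsection{The Tail Bound}

We apply Markov's inequality after removing the contribution of the average load.

\begin{lemma}\label{lem:markov}
For every real $\lambda$ and every $s>0$,
\[
\Pr_h\big[\exists y:\ \lambda(L_{S,h}(y)-\mu)\ge\ln n+s\big]\le\frac{\mu(e^\lambda-1-\lambda)}{s}.
\]
\end{lemma}

\begin{proof}
Let $b=e^\lambda$ and $X\coloneqq\ln\Phi_b(S,h)-\lambda\mu$. By Lemma~\ref{lem:detect}, $X$ is always nonnegative, and the event in question implies $X\ge s$. By Lemma~\ref{lem:key}, $\E_h[X]\le\mu(e^\lambda-1-\lambda)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Set $\theta=4/(r-1)\le1$, $\lambda=\theta\ln B$, and $s=2K\ln B$. If some bin $y$ has load at least $rK$, then by Claim~\ref{clm:param},
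\[
\lambda(L_{S,h}(y)-\mu)\ge\lambda(r-1)K=4K\ln B\ge\ln n+s.
\]
Therefore Lemma~\ref{lem:markov}, Fact~\ref{fact:exp}(a) with $x=\ln B$, and Claim~\ref{clm:param} give
\[
\Pr_h[M(S,h)\ge rK]\le\frac{\theta^2(B-1)\mu}{2K\ln B}\le\frac{\theta^2\log e}{2}=\frac{8\log e}{(r-1)^2}\le\frac{12}{(r-1)^2}.\qedhere
\]
\end{proof}

\section{Two-Sided Bounds}

Lemma~\ref{lem:markov} allows $\lambda$ to be negative, so it handles light bins as well as heavy ones.

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Let $\lambda=2\ln n/(\tau\mu)$. The hypothesis $\mu\ge8\ln n/(\tau^2\eps)$ gives $\lambda\le1$. If $|L_{S,h}(y)-\mu|\ge\tau\mu$ for some $y$, then $\pm\lambda(L_{S,h}(y)-\mu)\ge2\ln n$ for one of the two signs. Apply Lemma~\ref{lem:markov} to $\lambda$ and to $-\lambda$, with $s=\ln n$. By a union bound and Fact~\ref{fact:exp}(b), such a bin exists with probability at most
\[
\frac{2\mu\lambda^2}{\ln n}=\frac{8\ln n}{\tau^2\mu}\le\eps.\qedhere
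\]
\end{proof}

\begin{remark}
The proofs use only the group structure of the bins. Let $G$ be any abelian group of order $n\ge2$, and hash $x\in\{0,1\}^u$ to $\sum_{j:x_j=1}c_j$, where $c_1,\dots,c_u\in G$ are independent and uniform. Then Theorems~\ref{thm:general}--\ref{thm:twosided} hold with the same proofs, with $G$ in place of $\F_2^\ell$ and $\ell=\log n$. This covers subset-sum hashing modulo any $n$. It also covers simple tabulation with any number of characters, by encoding each character as an indicator vector.
\end{remark}

\begin{thebibliography}{ADM+97}

\bibitem[ADM+97]{ADMPT}
N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank, and G.~Tardos.
Is linear hashing good? In \emph{STOC}, pages 465--474, 1997.

\bibitem[Bab18]{Babka}
M.~Babka.
A note on the size of largest bins using placement with linear transformations. arXiv:1810.04161, 2018.

\bibitem[BLM13]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
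\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem[Bsh26]{Bshouty}
N.~H. Bshouty.
A note on second-order expected maximum-load bounds for binary linear hashing. arXiv:2605.18335, 2026.

\bibitem[CW79]{CW}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions. \emph{J. Comput. Syst. Sci.}, 18(2):143--154, 1979.

\bibitem[DD22]{DD}
M.~Dhar and Z.~Dvir.
Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. In \emph{FOCS}, pages 419--428, 2022.

\bibitem[GHSZ02]{GHSZ}
V.~Guruswami, J.~H{\aa}stad, M.~Sudan, and D.~Zuckerman.
Combinatorial bounds for list decoding. \emph{IEEE Trans. Inf. Theory}, 48(5), 2002.

\bibitem[JKZ25]{JKZ}
M.~Jaber, V.~M. Kumar, and D.~Zuckerman.
Linear hashing is optimal. In \emph{STOC}, 2025. arXiv:2505.14061.

\bibitem[KM26]{KM}
Kumar and Mon.
Preprint, 2026. Cited as described in \cite{Lund,YZ}.

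\bibitem[Lun26]{Lund}
B.~Lund.
Two-sided linear hashing and quadratic density bounds for smooth lattice coverings. arXiv:2609.20351, 2026.

\bibitem[LW21]{LW}
R.~Li and M.~Wootters.
Improved list-decodability of random linear binary codes. \emph{IEEE Trans. Inf. Theory}, 67(3), 2021.

\bibitem[MCW78]{MCW}
G.~Markowsky, J.~L. Carter, and M.~N. Wegman.
Analysis of a universal class of hash functions. In \emph{MFCS}, pages 345--354, 1978.

\bibitem[MV84]{MV}
K.~Mehlhorn and U.~Vishkin.
Randomized and deterministic simulations of PRAMs by parallel machines with restricted granularity of parallel memories. \emph{Acta Informatica}, 21(4):339--374, 1984.

\bibitem[PT12]{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
The power of simple tabulation hashing. \emph{J. ACM}, 59(3), 2012.

\bibitem[RS98]{RS}
M.~Raab and A.~Steger.
Balls into bins: a simple and tight analysis. In \emph{RANDOM}, pages 159--170, 1998.

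\bibitem[YZ26]{YZ}
C.~Yuan and R.~Zhu.
List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070, 2026.

\end{thebibliography}

\end{document}
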